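# Limit law of the supremum over frequencies of linear spectral statistics of the estimated spectral coherence matrix of high-dimensional Gaussian time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear spectral statistics (LSS) of the frequency-smoothed coherence matrix of $M$ independent complex Gaussian time series are considered when $M$ and the smoothing span $B$ are of order $N^\alpha$, where $N$ is the sample size. It is shown, for every $\alpha\in(0,1)$, that the supremum over all frequencies of the recentered LSS has exact order $\sqrt{\log(N/B)}/B$ and a Gumbel limit. The recentering can be computed from the raw periodograms, without estimating any spectral density. The uniform error bound $\frac1B+\frac{\sqrt B}{N}+(\frac BN)^3$ of Loubaton and Rosuel is lowered to the optimal rate $\frac1B+(\frac BN)^4$, and the fourth-order bias is obtained in closed form. The central limit theorems of Loubaton, Rosuel and Vallet, known for $\alpha<4/5$ or $\alpha<7/9$, are extended up to $\alpha<1$.

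## 1. Introduction

### 1.1. The addressed problem and the results

Let $(y_{m,j})_{j\in\mathbb Z}$, $m=1,\dots,M$, be independent stationary complex Gaussian series with spectral densities $s_m$, observed at times $1,\dots,N$. For an even integer $B$, put $n=B+1$. The index $b$ always runs over $\{-B/2,\dots,B/2\}$. The estimated spectral coherence matrix is
$$\hat C(\nu)=U(\nu)U(\nu)^*,\qquad U_{mb}(\nu)=\frac{\xi_m(\nu+b/N)}{\big(\sum_{b'}|\xi_m(\nu+b'/N)|^2\big)^{1/2}},\qquad \xi_m(\nu)=\frac1{\sqrt N}\sum_{j=1}^Ny_{m,j}e^{-2i\pi(j-1)\nu}.$$
We work in the regime $n\asymp N^\alpha$, $c_N=M/n\to c$, and set
$$\eta=\frac nN,\qquad \varepsilon_N=\eta+\frac1{\sqrt n},\qquad \lambda_\pm=(1\pm\sqrt c)^2 .$$
The Marchenko–Pastur law is denoted by $\mu_{MP}^{(c)}$. As in [13], $X\prec u$ means that for every $\delta>0$ there is $\gamma>0$ such that $\mathbb P(|X|>N^\delta u)\le e^{-N^\gamma}$ for large $N$.

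A test function $f$ enters the results through
$$a_k(f)=\frac1\pi\int_0^\pi f(1+c_N+2\sqrt{c_N}\cos\omega)\cos k\omega\,d\omega,\qquad \sigma_N^2=\sum_{k\ge2}k\,a_k(f)^2,\qquad \kappa_N=\frac1{\sigma_N^2}\sum_{k\ge2}k^2a_k(f)^2 .$$

Let $r_N(\nu)=(M^{-1}\sum_m s_m'(\nu)/s_m(\nu))^2$, $v_N=n^{-1}\sum_b(b/N)^2$ and
$$\psi_N(f,\nu)=\frac1M\operatorname{Tr}f(\hat C(\nu))-\int f\,d\mu_{MP}^{(c_N)}-a_2(f)\,r_N(\nu)\,v_N\,\mathbf 1_{\alpha>2/3}.$$
The main theorem of Loubaton and Rosuel [13], where $a_2(f)$ is called $\phi_N(f)$, states that for $1/2<\alpha<1$ and $c<1$,
$$\sup_\nu|\psi_N(f,\nu)|\prec\frac1B+\frac{\sqrt B}N+\Big(\frac BN\Big)^3.\tag{1.1}$$

To obtain a limit law, we change the centering. Let $V$ be an $M\times n$ matrix with nonnegative entries. By [10, Theorem 2.4], the system
$$t_m(z)=\frac{-1}{z\big(1+\sum_bV_{mb}\tilde t_b(z)\big)},\qquad \tilde t_b(z)=\frac{-1}{z\big(1+\sum_mV_{mb}t_m(z)\big)}\tag{1.2}$$
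has a unique solution made of Stieltjes transforms of probability measures on $\mathbb R^+$. Let $\mu_V$ be the probability measure with Stieltjes transform $M^{-1}\sum_mt_m$. We use the two profiles
$$V_{mb}(\nu)=\frac{s_m(\nu+b/N)}{\sum_{b'}s_m(\nu+b'/N)},\qquad \hat V_{mb}(\nu)=|U_{mb}(\nu)|^2,$$
and the two statistics
$$\Theta_N(\nu)=\operatorname{Tr}f(\hat C(\nu))-M\!\int f\,d\mu_{V(\nu)}+a_2(f),\qquad \hat\Theta_N(\nu)=\operatorname{Tr}f(\hat C(\nu))-M\!\int f\,d\mu_{\hat V(\nu)}+2a_2(f).$$
The traces are not normalized, and $\hat\Theta_N$ depends only on the observations.

**Theorem 1.1.** *Let Assumptions 1.1–1.3 below hold, with any $\alpha\in(0,1)$ and $c\in(0,\infty)$.*

*(i) We have $\sup_\nu|\Theta_N(\nu)|\prec1$ and $\sup_\nu|\hat\Theta_N(\nu)-\Theta_N(\nu)|\prec\varepsilon_N$.*

*If $f$ is not affine on $[\lambda_-,\lambda_+]$, the following statements hold, both for $\Theta_N$ and for $\hat\Theta_N$.*

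*(ii) With $L_N=\sqrt{2\log(N/n)}$, for every $x\in\mathbb R$,*
$$\mathbb P\left(\sup_{\nu\in[0,1]}\frac{|\Theta_N(\nu)|}{\sigma_N}\le L_N+\frac{x+\log\big(\kappa_NL_N\sqrt{2/\pi}\big)}{L_N}\right)\longrightarrow\exp(-e^{-x}).\tag{1.3}$$

*(iii) For every deterministic sequence $\nu_N$, $\Theta_N(\nu_N)/\sigma_N$ converges in law to $\mathcal N(0,1)$. If $\alpha>1/2$ and $K=\lfloor N/n\rfloor$, so do*
$$\frac1{\sigma_N\sqrt K}\sum_{k=0}^{K-1}\Theta_N(k\eta)\qquad\text{and}\qquad\frac1{\sigma_N^2\sqrt{2K}}\sum_{k=0}^{K-1}\big(\Theta_N(k\eta)^2-\sigma_N^2\big).$$

Under the regularity assumed in [13], this determines the behaviour of $\psi_N$ itself.

**Theorem 1.2.** *Let Assumptions 1.1–1.3 hold, with $\gamma_0\ge3$ in (1.5). Then*
$$\sup_\nu|\psi_N(f,\nu)|\prec\frac1B+\Big(\frac BN\Big)^4 .\tag{1.4}$$
*For no $\alpha$ can this bound be lowered in general by a power of $N$. If $\alpha<4/5$ and $f$ is not affine on $[\lambda_-,\lambda_+]$, then (1.3) also holds for*
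$$\operatorname{Tr}f(\hat C(\nu))-M\int f\,d\mu_{MP}^{(c_N)}-a_2(f)\big(Mr_N(\nu)v_N-1\big).$$

### 1.2. Motivation

A supremum over $\nu$ is proposed in [13] for testing independence against dependence confined to a narrow frequency band. The bound (1.1) does not supply a threshold, and the asymptotic distribution is left open there. Formula (1.3), applied to $\hat\Theta_N$, gives a test of prescribed asymptotic level.

For example, take $f(\lambda)=(\lambda-1)^2$, with the cut-off of Assumption 1.3 equal to one on the support of $\mu_{\hat V}$. Then
$$\hat\Theta_N(\nu)=\|\hat C(\nu)-I\|_F^2-\sum_b\Big(\sum_m\hat V_{mb}(\nu)\Big)^2+2c_N,\qquad\sigma_N^2=2c_N^2,\qquad\kappa_N=2 .$$
Our results concern the complex Gaussian null hypothesis. Power and finite-sample accuracy are not studied.

### 1.3. On the literature

The closest work is that of Loubaton, Rosuel and Vallet [15]. They identify the constant correction $a_2(f)$ and prove a central limit theorem at one frequency for $1/2<\alpha<4/5$. They treat the two sums in Theorem 1.1(iii) for $1/2<\alpha<7/9$, on a grid thinned by a factor $N^\delta$. They leave larger $\alpha$ open, because the bias terms of order $(B/N)^4$ and beyond would have to be computed. Their limit theorems do not concern the supremum.

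The Gumbel limit in [14] is for the largest off-diagonal entry of $\hat C(\nu)$ on a grid. Deitmar [5] proves Marchenko–Pastur laws for smoothed periodograms with dependent components. For temporally white data, the LSS of correlation matrices are studied in [7, 16]. Extreme value limits for scalar spectral estimates go back to [21].

Several ingredients are borrowed.

- The comparison with a Wishart matrix, the use of the Helffer–Sjöstrand formula and the passage from a grid to all frequencies follow [13].
- The system (1.2) is Girko's; see [10]. Controlling it through its imaginary part is standard [1], and its use in Paragraph 3.4 follows Haagerup and Thorbjørnsen [9].
- The covariance in Section 5 is of the type found by Dumitriu and Paquette [6] for overlapping Wishart matrices, after Borodin [2].
- The comparison of maxima by Stein kernels comes from [4, 11, 17].
- Calibrating a statistic from the moduli of the Fourier coefficients is in the spirit of phase-randomized surrogate data [20].

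### 1.4. General approach

The measure $\mu_V$ contains all orders of the bias in $B/N$. Once it is subtracted, the remaining terms are of order one and are needed only to leading order. This is why no restriction on $\alpha$ appears.

By comparing gradients, we show that $\Theta_N(\nu)$ is within $\varepsilon_N$ of a centered LSS of a Wishart matrix. These Wishart matrices are built from one white noise for all $\nu$, which lets us compare the supremum with that of a stationary Gaussian process.

The entries of $\hat V$ are not consistent estimates of those of $V$. Nevertheless $\hat V-V$ has small operator norm and zero row sums, and we show that it shifts $M\int f\,d\mu_V$ only by the constant $a_2(f)$.

### 1.5. Assumptions and general notations

**Assumption 1.1.** The series are independent, centered, stationary and circular complex Gaussian. Their autocovariances $r_{m,u}=\mathbb E\,y_{m,j+u}\bar y_{m,j}$ and densities $s_m(\nu)=\sum_ur_{m,u}e^{-2i\pi u\nu}$ satisfy, for some $\gamma_0\ge1$,
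$$\inf_{m,\nu}s_m(\nu)>0,\qquad\sup_m\sum_u(1+|u|)^{\gamma_0}|r_{m,u}|<\infty.\tag{1.5}$$

**Assumption 1.2.** We have $n\asymp N^\alpha$ with $0<\alpha<1$, and $c_N\to c\in(0,\infty)$.

**Assumption 1.3.** The real function $f$ is $\mathcal C^\infty$ on a neighbourhood of the support of $\mu_{MP}^{(c)}$. In integrals against $\mu_V$ or $\mu_{\hat V}$ it is replaced by $\chi f$, where $\chi\in\mathcal C_c^\infty$ is fixed, supported in that neighbourhood, and equal to one near the support.

From now on we write $c$ for $c_N$; the limit appears only through $\lambda_\pm$. Constants $C$ do not depend on $N$, $\nu$ or the indices, and $C(z)$ stands for $C(1+|z|+|\operatorname{Im}z|^{-1})^C$.

For matrices, $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the operator, Frobenius, trace and maximal row sum norms. Products and quotients of vectors are entrywise. We put
$$\operatorname{tr}=\frac1n\operatorname{Tr},\qquad f_z(\lambda)=\frac1{\lambda-z},\qquad\mathcal H(Y)=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.$$
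We assume that $f\in\mathcal C_c^\infty(\mathbb R)$. Paragraph 5.1 shows that this loses no generality.

### 1.6. Overview of the paper

Section 2 collects the tools. Section 3 represents $\Theta_N(\nu)$ by a Wishart statistic. Section 4 expands and estimates the centering. Section 5 proves the two theorems. Four lemmas are proved in the Appendix.

## 2. Useful technical tools

### 2.1. A moment form of stochastic domination

We write $X=O_*(u)$ if $\|X\|_{L^p}\le(p\log N)^Cu$ for all $p\ge2$ and all large $N$, uniformly in the parameters. If $X$ depends on $z$, an additional factor $C(z)$ is allowed. The following rules are used throughout.

**(R1)** These bounds are stable under sums, products, averages, conditional expectations and differentiation of holomorphic functions of $z$. They are stable under maxima over $N^C$ indices, as one sees by replacing $p$ with $p+\log N$.

**(R2)** By Markov's inequality, $X=O_*(u)$ implies $X\prec u$. The indicator of an event of probability at most $Ce^{-n/C}$ is $O_*(n^{-k})$ for every $k$.

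**(R3)** Let $\Phi$ be a locally Lipschitz function of a Gaussian vector with covariance at most $(C/n)I$. If $\|\nabla\Phi\|=O_*(u)$, then $\Phi-\mathbb E\Phi=O_*(u/\sqrt n)$. This follows from the $L^p$ Poincaré inequality $\|\Phi-\mathbb E\Phi\|_{L^p}\le C\sqrt{p/n}\,\|\nabla\Phi\|_{L^p}$ of [19].

**(R4)** For a centered Gaussian row $\mathbf g$ with such a covariance, the Hanson–Wright inequality gives $\mathbf gP\mathbf g^*-\mathbb E\,\mathbf gP\mathbf g^*=O_*(\|P\|_F/n)$ for deterministic $P$.

**(R5)** By Burkholder's inequality, a sum of $M$ martingale differences, each $O_*(u)$, is $O_*(\sqrt n\,u)$.

### 2.2. Helffer–Sjöstrand formula

For $f\in\mathcal C_c^\infty$ and any $k$,
$$f(\lambda)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde f(z)\,f_z(\lambda)\,d^2z,$$
where $\bar\partial\tilde f$ has compact support and is $O(|\operatorname{Im}z|^k)$. Hence an $O_*$ estimate that is linear in $f$ need only be proved for $f=f_z$ with $z\in\mathbb C^+$. Bilinear estimates are handled in the same way, with two variables in $\mathbb C\setminus\mathbb R$.

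### 2.3. Gram matrices and the Marchenko–Pastur law

For any matrix $Y$ and $Q=(YY^*-z)^{-1}$, the matrices $Q$, $QY$ and $Y^*QY$ have norm at most $C(z)$.

For $g\in\mathcal C_c^\infty$, the maps
$$Y\mapsto g(YY^*),\qquad Y\mapsto g(YY^*)Y\tag{2.1}$$
are $C$-Lipschitz for the Frobenius norm, because they are blocks of Lipschitz functions of $\mathcal H(Y)$. In particular, $\operatorname{Tr}g(YY^*)$ is $C\sqrt n$-Lipschitz when $Y$ has $M$ rows.

Let $X$ be $M\times n$ with i.i.d. $\mathcal N_{\mathbb C}(0,1/n)$ entries, and let $W=XX^*$. Let $t,\tilde t$ be the solution of (1.2) for the constant profile $V^0_{mb}=1/n$, for which $\mu_{V^0}=\mu_{MP}^{(c)}$. We use two classical facts [8, 18]. First,
$$\mathbb E\,M^{-1}\operatorname{Tr}(W-z)^{-1}=t+O_*(n^{-2}).$$
Second, the spectrum of $W$ leaves a fixed neighbourhood of the limiting support with probability at most $Ce^{-n/C}$.

Put $w=zt\tilde t$ and $\zeta=\sqrt c\,w$. Equations (1.2) give
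$$-zt=\frac1{1+\tilde t}=1+w,\qquad\frac t{1+ct}=-w,\qquad\frac1{1+ct}=1+cw,\tag{2.2}$$
and therefore
$$z=1+c+\sqrt c\,(\zeta+\zeta^{-1}),\qquad w'=-\frac{w^2}{1-cw^2}.$$
Since $\zeta\to0$ at infinity, $|\zeta|<1$ off the real axis. Taking imaginary parts in the formula for $z$ shows that $(1-|\zeta|)^{-1}\le C(z)$.

An integration by parts gives
$$k\,a_k(f)=\frac{2\sqrt c}\pi\int_0^\pi f'(1+c+2\sqrt c\cos\omega)\sin\omega\sin k\omega\,d\omega .$$
We also have $\zeta\sin\omega/(1-2\zeta\cos\omega+\zeta^2)=\sum_{k\ge1}\zeta^k\sin k\omega$. Consequently,
$$k\,a_k(f)=-\zeta^k\ \text{ if }f'=f_z,\qquad a_k(f_z)=\frac{\partial_z\zeta^k}k,\qquad\frac{a_1(f)}{\sqrt c}=\int\lambda f'(\lambda)\,d\mu_{MP}^{(c)}.\tag{2.3}$$
In particular $a_2(f_z)=-cw^3/(1-cw^2)$, which is the function $p_N$ of [13]. This confirms that $a_2(f)=\phi_N(f)$.

### 2.4. Stability of the system (1.2)

For $z\in\mathbb C^+$ let $x=\sqrt z\in\mathbb C^+$, so that $1/\operatorname{Im}x\le C(z)$. Put $S=\mathcal H(V)$ and $q=x\,\big((t_m)_m,(\tilde t_b)_b\big)$. As functions of $x$, the entries of $q$ are Stieltjes transforms of symmetric probability measures. Thus $\operatorname{Im}q>0$ and $\|q\|_\infty\le1/\operatorname{Im}x$, and (1.2) becomes
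$$-1/q=x+Sq.\tag{2.4}$$

**Lemma 2.1.** *(a) The symmetric matrix $A=(\operatorname{diag}(q^{-2})-S)^{-1}$ exists, and $\|A\|\le\|A\|_\infty\le(\operatorname{Im}x)^{-2}$.*

*(b) If $\operatorname{Im}\tilde q>0$, $\|\tilde q\|_\infty\le1/\operatorname{Im}x$ and $-1/\tilde q=x+S\tilde q+\mathbf d$, then $\|\tilde q-q\|_\infty\le4(\operatorname{Im}x)^{-2}\|\mathbf d\|_\infty$.*

*Proof.* See Appendix A.1. ∎

## 3. Stochastic representation of $\Theta_N(\nu)$

Let $\mathbf y_m=(y_{m,1},\dots,y_{m,N})$ and $T_m=\mathbb E\,\mathbf y_m^*\mathbf y_m$. By (1.5), $C^{-1}I\le T_m\le CI$. The rows $\mathbf z_m=n^{-1/2}\mathbf y_mT_m^{-1/2}$ form an $M\times N$ matrix $Z$ with i.i.d. $\mathcal N_{\mathbb C}(0,1/n)$ entries. It does not depend on $\nu$.

Let $F(\nu)$ be the $N\times n$ matrix with entries $N^{-1/2}e^{-2i\pi(j-1)(\nu+b/N)}$. Its columns are orthonormal. Define $X(\nu)=ZF(\nu)$ and $W(\nu)=X(\nu)X(\nu)^*$.

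Fix $\chi_0\in\mathcal C_c^\infty$ with $\chi_0(\lambda)=\lambda$ on $[-1,\lambda_++2]$, and put
$$a=\frac{a_1(f)}{\sqrt c},\qquad h=f-a\chi_0,\qquad Y_N(\nu)=\operatorname{Tr}h(W(\nu))-\mathbb E\operatorname{Tr}h(W(\nu)).$$
Then $a_1(h)=0$, and $a_k(h)=a_k(f)$ for $k\ge2$.

**Theorem 3.1.** *Uniformly in $\nu$, $\Theta_N(\nu)=Y_N(\nu)+O_*(\varepsilon_N)$.*

The proof has four steps, in which $\nu$ is omitted from the notation.

### 3.1. Step 1: Coupling with white noise

Put $\bar s_m=n^{-1}\sum_bs_m(\nu+b/N)$ and $K_m=\bar s_m^{-1/2}T_m^{1/2}F$. Let $G$ be the matrix with independent rows $\mathbf g_m=\mathbf z_mK_m$. The rows of $U$ are $\mathbf u_m=\mathbf g_m/\|\mathbf g_m\|$.

**Lemma 3.2.** *The covariance $R_m=\mathbb E\,\mathbf g_m^*\mathbf g_m$ equals $\operatorname{diag}_b(V_{mb})+\Upsilon_m/n$, where*
$$|nV_{mb}-1|\le C\eta,\qquad\|\Upsilon_m\|_1\le C\eta,\qquad|(\Upsilon_m)_{bb}|\le C/N .$$
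*Moreover, $\|K_m-F\|\le C\sqrt\eta$ and $\|K_m-F\|_F\le C\varepsilon_N\sqrt n$.*

*Proof.* The first bound holds because the $s_m$ are uniformly Lipschitz and bounded below.

Let $\Lambda=\operatorname{diag}_b(s_m(\nu+b/N))$. Since $(T_m)_{jk}=r_{m,k-j}$, we have $T_mF=F\Lambda+E$, where
$$|E_{jb}|\le N^{-1/2}\beta_j,\qquad\beta_j=\sum_{u:\,j+u\notin[1,N]}|r_{m,u}|,\qquad\sum_j\beta_j\le\sum_u|u|\,|r_{m,u}|\le C .$$
Row $j$ of $F$ has norm $\sqrt\eta$, and row $j$ of $E$ has norm at most $\sqrt\eta\,\beta_j$. Writing $\Upsilon_m=F^*E/\bar s_m$ as a sum over $j$ of rank-one matrices gives the bounds on $\Upsilon_m$.

Finally,
$$K_m-F=\bar s_m^{-1/2}\big(T_m^{1/2}+\bar s_m^{1/2}\big)^{-1}\big(F(\Lambda-\bar s_m)+E\big),$$
with $\|\Lambda-\bar s_m\|\le C\eta$ and $\|E\|_F\le C\sqrt\eta$. ∎

Set $e_m=\|\mathbf g_m\|^2-1$. The lemma and (R4) give
$$\|nR_m-I\|\le C\eta,\qquad e_m=O_*(n^{-1/2}),\qquad\mathbb Ee_m=O(\eta/n),\qquad\mathbb Ee_m^2=\frac{1+O(\eta)}n.\tag{3.1}$$
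Also $\mathbb P(\min_m\|\mathbf g_m\|\le1/2)\le Ce^{-n/C}$.

For $\theta\in[0,1]$ let $G_\theta$ have rows $\|\mathbf g_m\|^{-\theta}\mathbf g_m$, so that $G_0=G$ and $G_1=U$. Row $m$ of $G_\theta-G$ has norm at most $|e_m|$. Row $m$ of $G-X$ is $\mathbf z_m(K_m-F)$, whose norm is $O_*(\varepsilon_N)$. Hence
$$\|G_\theta-X\|_F=O_*(\varepsilon_N\sqrt n).\tag{3.2}$$

### 3.2. Step 2: Evaluation of the fluctuations

We prove that
$$\operatorname{Tr}f(\hat C)-\mathbb E\operatorname{Tr}f(\hat C)=Y_N+O_*(\varepsilon_N).\tag{3.3}$$

Let $\Omega=\{\min_m\|\mathbf g_m\|>1/2,\ \|W\|<\lambda_++1\}$. Let $\Phi_1(Z)$ be defined like $\operatorname{Tr}f(\hat C)$, with $\mathbf g_m$ divided by $\max(\|\mathbf g_m\|,1/2)$, and let $\Phi_0(Z)=\operatorname{Tr}h(W)$. Both functions are $C\sqrt n$-Lipschitz, and $\Phi_1=\operatorname{Tr}f(\hat C)$ on $\Omega$. By (R2) and (R3), it suffices to show that $\mathbf 1_\Omega\|\nabla(\Phi_1-\Phi_0)\|=O_*(\varepsilon_N\sqrt n)$.

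Write $d\Phi=2\operatorname{Re}\operatorname{Tr}(\bar\partial\Phi\,dZ^*)$. We have
$$d\mathbf u_m=\|\mathbf g_m\|^{-1}\big(d\mathbf g_m-\mathbf u_m\operatorname{Re}(d\mathbf g_m\mathbf u_m^*)\big).$$
So on $\Omega$, the $m$-th rows of $\bar\partial\Phi_1$ and $\bar\partial\Phi_0$ are $\hat{\mathbf k}_mK_m^*$ and $\mathbf k_mF^*$, where
$$\hat{\mathbf k}_m=\frac{(f'(\hat C)U)_{m\cdot}-(\hat Cf'(\hat C))_{mm}\,\mathbf u_m}{\|\mathbf g_m\|},\qquad\mathbf k_m=(h'(W)X)_{m\cdot}.$$
On $\Omega$ we also have $h'(W)X=f'(W)X-aX$.

The entries $(Wf'(W))_{mm}$ all have the same law. By (2.1), (2.3) and (R3), each equals $a+O_*(n^{-1/2})$. Together with (2.1), (3.1) and (3.2), this yields
$$\mathbf 1_\Omega\Big(\sum_m\|\hat{\mathbf k}_m-\mathbf k_m\|^2\Big)^{1/2}=O_*(\varepsilon_N\sqrt n).$$

The vector $\mathbf k_m$ is bounded, and its law is unitarily invariant. Comparing it with a row of $X$, whose direction has the same law, gives
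$$\|\mathbf k_m(K_m-F)^*\|=O_*\big(\|K_m-F\|_F/\sqrt n\big)=O_*(\varepsilon_N).$$
Since $\hat{\mathbf k}_mK_m^*-\mathbf k_mF^*=(\hat{\mathbf k}_m-\mathbf k_m)K_m^*+\mathbf k_m(K_m-F)^*$ and $\|K_m\|\le C$, (3.3) follows.

### 3.3. Step 3: Effect of the normalization on the mean

We prove that
$$\mathbb E\operatorname{Tr}f(\hat C)-\mathbb E\operatorname{Tr}f(GG^*)=-a_2(f)+O_*(\varepsilon_N).\tag{3.4}$$

Take $f=f_z$. Put $Q_\theta=(G_\theta G_\theta^*-z)^{-1}$ and $\ell_m=\log\|\mathbf g_m\|^2$. Differentiation gives
$$\partial_\theta\operatorname{Tr}Q_\theta=\sum_m\ell_m(Q_\theta+zQ_\theta^2)_{mm}=\partial_z\sum_m\ell_m\,z(Q_\theta)_{mm}.\tag{3.5}$$

The matrix $\tilde Q_m=\big(\sum_{l\ne m}\|\mathbf g_l\|^{-2\theta}\mathbf g_l^*\mathbf g_l-z\big)^{-1}$ is independent of $\mathbf g_m$. Schur's formula gives
$$z(Q_\theta)_{mm}=-\frac1{1+\tau_m},\qquad\tau_m=\|\mathbf g_m\|^{-2\theta}\,\mathbf g_m\tilde Q_m\mathbf g_m^* .$$
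Let $\tau_m^0=\operatorname{Tr}\tilde Q_mR_m$. Both $z\tau_m$ and $z\tau^0_m$ have nonnegative imaginary part. Hence $|1+\tau_m|^{-1}$ and $|1+\tau^0_m|^{-1}$ are at most $|z|/\operatorname{Im}z$.

By (R4) and (3.1),
$$\tau_m-\tau_m^0=\big(\mathbf g_m\tilde Q_m\mathbf g_m^*-\tau^0_m\big)-\theta\tau^0_me_m+O_*(n^{-1})=O_*(n^{-1/2}),$$
$$\ell_m=e_m-e_m^2/2+O_*(n^{-3/2}).$$
In these expansions the event $\|\mathbf g_m\|\le1/2$ is discarded by (R2). This is allowed because $\tau_m$ and $\ell_m$ are $O_*(1)$. For $\ell_m$, note that $\mathbb E\|\mathbf g_m\|^{\pm2}\le C$, by comparison with a Gamma variable.

Let $\mathbb E_m$ be the expectation over $\mathbf g_m$ alone. Wick's formula gives
$$\mathbb E_m\big[e_m(\mathbf g_m\tilde Q_m\mathbf g_m^*-\tau^0_m)\big]=\operatorname{Tr}\tilde Q_mR_m^2=\frac{\tau_m^0+O_*(\eta)}n .$$
Expanding $-1/(1+\tau_m)$ to first order around $\tau_m^0$, we obtain
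$$n\,\mathbb E_m\big[\ell_m\,z(Q_\theta)_{mm}\big]=\frac1{2(1+\tau^0_m)}+\frac{(1-\theta)\tau^0_m}{(1+\tau^0_m)^2}+O_*(\varepsilon_N).$$

By (3.1), the rank-one perturbation inequality, (3.2) and (R3),
$$\tau_m^0=\operatorname{tr}(X^*X-z)^{-1}+O_*(\varepsilon_N)=\tilde t+O_*(\varepsilon_N).$$
Using (2.2), we conclude that
$$\int_0^1\mathbb E\sum_m\ell_m\,z(Q_\theta)_{mm}\,d\theta=\frac c2\big[(1+w)-w(1+w)\big]+O_*(\varepsilon_N)=\frac{c-\zeta^2}2+O_*(\varepsilon_N).$$
By (2.3), the $z$-derivative of the main term is $-a_2(f_z)$. With (3.5), this proves (3.4).

### 3.4. Step 4: Evaluation of $\mathbb E\operatorname{Tr}f(GG^*)$

We prove that
$$\mathbb E\operatorname{Tr}f(GG^*)=M\int f\,d\mu_V+O_*(\varepsilon_N).\tag{3.6}$$

Take $f=f_z$ again. Let $G'$ be independent of $G$, with independent $\mathcal N_{\mathbb C}(0,V_{mb})$ entries. By the bounds on $Q$, $QY$ and $Y^*QY$, the real Hessian of $Y\mapsto\operatorname{Tr}(YY^*-z)^{-1}$ has operator norm at most $C(z)$. The covariance operators of $G$ and $G'$ differ in trace norm by at most $C\sum_m\|\Upsilon_m\|_1/n\le C\eta$. Gaussian interpolation along $\sqrt\theta\,G+\sqrt{1-\theta}\,G'$ therefore shows that replacing $G$ by $G'$ changes the left side of (3.6) by $O_*(\eta)$.

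Let $H=\mathcal H(G')$, $\mathcal R=(H-x)^{-1}$ and $\tilde q_i=\mathbb E\mathcal R_{ii}$. Integrating by parts in the identity $1+x\mathcal R_{ii}=\sum_jH_{ij}\mathcal R_{ji}$ gives
$$1+x\tilde q_i+\tilde q_i(S\tilde q)_i=-\mathbb E\Big[(\mathcal R_{ii}-\tilde q_i)\sum_jS_{ij}(\mathcal R_{jj}-\tilde q_j)\Big].$$
The gradient of $\operatorname{Tr}P\mathcal R$ has norm at most $C(z)\|P\|_F$. By (R3), the two factors on the right are $O_*(n^{-1/2})$ and $O_*(n^{-1})$.

By Cauchy–Schwarz, with $\mathbf e_i$ the $i$-th basis vector,
$$\operatorname{Im}\tilde q_i=\operatorname{Im}x\ \mathbb E\|\mathcal R\mathbf e_i\|^2\ge\frac{\operatorname{Im}x}{\mathbb E\|(H-\bar x)\mathbf e_i\|^2}\ge\frac1{C(z)} .$$
We may thus divide by $\tilde q_i$, and Lemma 2.1(b) gives $\|\tilde q-q\|_\infty=O_*(n^{-3/2})$. The upper left block of $\mathcal R$ is $x(G'G'^*-z)^{-1}$, so summing over $i\le M$ proves (3.6).

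Equations (3.3), (3.4) and (3.6) prove Theorem 3.1. ∎

## 4. Expansion and estimation of $\int f\,d\mu_V$

### 4.1. A perturbation formula

Let $V$ and $V+\Delta$ be any two nonnegative profiles, and put $D=\mathcal H(\Delta)$. Let $q=q_\theta$ and $A=A_\theta$ correspond to $V+\theta\Delta$, $\theta\in[0,1]$. By Lemma 2.1 and the implicit function theorem they are smooth in $\theta$. Dots denote $\theta$-derivatives.

**Lemma 4.1.** *Let $J(\theta)=\frac12q^TDq$. Then*
$$M\int f_z\,d(\mu_{V+\Delta}-\mu_V)=\partial_z\int_0^1J(\theta)\,d\theta .$$
*Moreover $\dot q=ADq$ and, with $\upsilon=D\dot q+\dot q^2/q^3$,*
$$J'=(Dq)^TA(Dq),\qquad J''=3\dot q^TD\dot q+2\sum_i\frac{\dot q_i^3}{q_i^3},\qquad J'''=12\,\upsilon^TA\upsilon-6\sum_i\frac{\dot q_i^4}{q_i^4}.$$

*Proof.* Differentiating (2.4) gives $\dot q=ADq$ and $\partial_xq=A\mathbf 1$.

Summing $-1=xq_i+q_i(Sq)_i$ over each of the two blocks of indices shows that $\sum_{i\le M}q_i-\sum_{i>M}q_i=(n-M)/x$, which does not depend on $\theta$. Hence
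$$\partial_\theta\sum_mt_m=\frac{\mathbf 1^T\dot q}{2x}=\frac{(\partial_xq)^TDq}{2x}=\partial_zJ .$$

The remaining formulas follow from $\dot A=A\big(D+2\operatorname{diag}(\dot q/q^3)\big)A$ and $\ddot q=2A\upsilon$. ∎

For the constant profile $V^0$, the solution is $q^0=(xt\mathbf 1,x\tilde t\mathbf 1)$. Let $A^0$ be the corresponding matrix. If $\Delta\mathbf 1=0$, the vector of column sums $\boldsymbol\gamma=\Delta^T\mathbf 1$ satisfies $V^0\boldsymbol\gamma=0$. It follows that
$$Dq^0=(0,\,xt\boldsymbol\gamma),\qquad A^0Dq^0=(0,\,x\tilde tw\boldsymbol\gamma),\qquad(Dq^0)^TA^0(Dq^0)=w^2\|\boldsymbol\gamma\|^2.\tag{4.1}$$

### 4.2. Expansion to fourth order

Put $\delta_{mb}=nV_{mb}(\nu)-1$ and $\bar\delta_b=M^{-1}\sum_m\delta_{mb}$, and define
$$d_k=\frac1n\sum_b\bar\delta_b^{\,k},\qquad d_*=\frac1M\sum_m\Big(\frac1n\sum_b\delta_{mb}\bar\delta_b\Big)^2 .$$

**Proposition 4.2.** *Uniformly in $\nu$,*
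$$\begin{aligned}\int f\,d(\mu_{V(\nu)}-\mu_{MP}^{(c)})={}&d_2\,a_2(f)+\sqrt c\,d_3\,a_3(f)+(c\,d_4+2d_*)\,a_4(f)\\&+d_2^2\Big(c\,a_4(f')+\frac{\sqrt c\,(1+c)}2\,a_5(f')\Big)+O(\eta^5).\end{aligned}\tag{4.2}$$
*If $\gamma_0\ge3$, this equals $a_2(f)\,r_N(\nu)\,v_N+O(\eta^4)$.*

*Proof.* Apply Lemma 4.1 at $V^0$ with $\Delta=(\delta_{mb}/n)$. Then $\Delta\mathbf 1=0$, $\boldsymbol\gamma=c\bar\delta$ and $\|D\|_\infty\le C\eta$.

The quantities $\|q\|_\infty$, $\|1/q\|_\infty$ and $\|A\|_\infty$ are at most $C(z)$. By induction, $\|\partial_\theta^jq\|_\infty\le C(z)\eta^j$ for $j\le4$. Hence $|J^{(4)}|\le C(z)M\eta^5$ on $[0,1]$.

By (4.1),
$$J(0)=0,\qquad J'(0)=w^2\sum_b\gamma_b^2,\qquad J''(0)=2w^3\sum_b\gamma_b^3,$$
and $q^0\upsilon=w^2(\Delta\boldsymbol\gamma,\boldsymbol\gamma^2)$ at $\theta=0$.

Let $\mathbf f_1,\mathbf f_2$ be the normalized indicator vectors of the two blocks. Then
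$$A^0=\operatorname{diag}(q^0)\big(I-\zeta(\mathbf f_1\mathbf f_2^T+\mathbf f_2\mathbf f_1^T)\big)^{-1}\operatorname{diag}(q^0).$$
The entries of $\Delta\boldsymbol\gamma$ sum to $\|\boldsymbol\gamma\|^2$, and so do those of $\boldsymbol\gamma^2$. Therefore
$$\upsilon^TA^0\upsilon=w^4\Big(\|\Delta\boldsymbol\gamma\|^2+\sum_b\gamma_b^4+\frac{\|\boldsymbol\gamma\|^4}n\cdot\frac{2w+(1+c)w^2}{1-cw^2}\Big).$$

Taylor's formula now gives, up to an error $C(z)\eta^5$,
$$\frac1M\int_0^1J\,d\theta=\sum_{k=2}^4c^{k-1}d_k\frac{w^k}k+\frac{c^2d_*}2w^4+\frac{c^3d_2^2}2\cdot\frac{2w^5+(1+c)w^6}{1-cw^2}.$$
We differentiate in $z$. We use (2.3), the identity $w^{k+1}/(1-cw^2)=-c^{-k/2}a_k(f_z)$, and $\partial_zf_z=-f_z'$. This gives (4.2) for $f_z$, hence for $f$.

If $\gamma_0\ge3$, then
$$\delta_{mb}=\frac{s_m'(\nu)}{s_m(\nu)}\frac bN+\frac{s_m''(\nu)}{2s_m(\nu)}\Big(\frac{b^2}{N^2}-v_N\Big)+O(\eta^3).\tag{4.3}$$
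Odd powers of $b$ sum to zero. So $d_2=r_Nv_N+O(\eta^4)$, while $d_3$, $d_4$, $d_*$ and $d_2^2$ are $O(\eta^4)$. ∎

### 4.3. Estimation from the raw periodograms

**Proposition 4.3.** *Uniformly in $\nu$, $M\int f\,d(\mu_{\hat V(\nu)}-\mu_{V(\nu)})=a_2(f)+O_*(\varepsilon_N)$.*

Here we take $\Delta=\hat V-V$. Its rows are independent and $\Delta\mathbf 1=0$. The next lemma is proved in Appendix A.2.

**Lemma 4.4.** *Let $\mathbf u\in\mathbb C^M$ and $\mathbf v\in\mathbb C^n$ be deterministic, with entries of modulus at most one. Then:*

*(a) $\|D\|_\infty$ and $\mathbf u^T\Delta\mathbf v$ are $O_*(1)$;*

*(b) $\|\Delta\mathbf v\|_\infty$, $\|\Delta^T\mathbf u\|_\infty$ and $\|\Delta\|$ are $O_*(n^{-1/2})$;*

*(c) $\|\Delta^T\mathbf 1\|^2=c+O_*(\varepsilon_N)$.*

*Proof of Proposition 4.3.* Apply Lemma 4.1 at $V=V(\nu)$, and write
$$\int_0^1J\,d\theta=J(0)+\frac12J'(0)+\frac12\int_0^1(1-\theta)^2J''(\theta)\,d\theta .$$
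Let $q^V$ and $A^V$ be the deterministic values of $q_\theta$ and $A_\theta$ at $\theta=0$. Since $\|\mathcal H(V-V^0)\|_\infty\le C\eta$, Lemma 2.1 and the resolvent identity give
$$\|q^V-q^0\|_\infty+\|A^V-A^0\|\le C(z)\eta .$$

Because $\Delta\mathbf 1=0$, we may subtract the constant $x\tilde t$ from the second block of $q^V$ in $J(0)$. Lemma 4.4(a) then gives $J(0)=O_*(\eta)$.

By Lemma 4.4(b), $\|Dq^0\|=O_*(1)$ and $\|D(q^V-q^0)\|=O_*(\eta)$. Hence (4.1) and Lemma 4.4(c) give $J'(0)=cw^2+O_*(\varepsilon_N)$.

For the remainder, Lemma 4.4(b) gives $\|Dq^V\|_\infty=O_*(n^{-1/2})$. The vector $q^V$ solves the equation of $q_\theta$ with error $-\theta Dq^V$. By Lemma 2.1(b), $\|q_\theta-q^V\|_\infty=O_*(n^{-1/2})$. Since $\|D\|_\infty=O_*(1)$, it follows that
$$\|\dot q\|_\infty=\|A_\theta Dq_\theta\|_\infty=O_*(n^{-1/2}),\qquad\|\dot q\|=O_*(1).$$
Also $\|1/q_\theta\|_\infty=O_*(1)$, by (2.4). Therefore
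$$|J''|\le3\|\Delta\|\,\|\dot q\|^2+2(M+n)\,\|\dot q/q_\theta\|_\infty^3=O_*(n^{-1/2}).$$

Thus $\int_0^1J\,d\theta=\zeta^2/2+O_*(\varepsilon_N)$, and (2.3) concludes the proof. ∎

## 5. Limit law of the supremum over frequencies

### 5.1. Use of Lipschitz properties

Let $\mathcal V=\{k/N^5:0\le k<N^5\}$.

**Proposition 5.1.** *For $f$ as in Assumption 1.3, with $Y_N$ built from $\chi f$,*
$$\sup_\nu|\Theta_N-Y_N|+\sup_\nu|\hat\Theta_N-Y_N|\prec\varepsilon_N,\qquad\sup_\nu|Y_N|-\max_{\mathcal V}|Y_N|\prec\frac1N,\qquad\sup_\nu|Y_N|\prec1 .$$

*Proof.* First let $f\in\mathcal C_c^\infty$. On $\mathcal V$, the first and last bounds follow from Theorem 3.1, Proposition 4.3 and (R1)–(R3).

Outside an event of probability $Ce^{-n/C}$, we have $\|Z\|_F\le N$, and $\|\mathbf g_m(\nu)\|\ge1/2$ for all $m$ and all $\nu\in\mathcal V$. Since $\|F(\nu)-F(\nu')\|\le2\pi N|\nu-\nu'|$, the matrices $X$ and $G$ are then $CN^2$-Lipschitz in $\nu$ for the Frobenius norm. So $\|\mathbf g_m(\nu)\|\ge1/4$ for every $\nu$, and $U$ is $CN^2$-Lipschitz too.

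Lemma 2.1(b) implies that $|\int f\,d(\mu_V-\mu_{V'})|\le C\|\mathcal H(V-V')\|_\infty$ for any two profiles. Consequently $\Theta_N$, $\hat\Theta_N$ and $Y_N$ are $CN^4$-Lipschitz, and vary by at most $C/N$ between grid points. This proves the claim for $f\in\mathcal C_c^\infty$.

For general $f$ we localize the spectrum. By Lemma 3.2, $\mathbf u^*(G-X)\mathbf v$ is Gaussian with variance at most $C\eta/n$ for all unit vectors $\mathbf u,\mathbf v$. A union bound over $1/4$-nets gives $\|G-X\|\le C\sqrt\eta$ outside an event of probability $e^{-n}$. With (3.1), $\|U-X\|\prec\sqrt\eta+n^{-1/2}$ uniformly on $\mathcal V$.

The localization of the spectrum of $W$ and the Lipschitz bound on $U$ now show that $f(\hat C(\nu))=(\chi f)(\hat C(\nu))$ for all $\nu$, outside an event of probability $e^{-N^\gamma}$ for some $\gamma>0$. ∎

### 5.2. Comparison with a Gaussian process

Let $|\nu-\nu'|$ denote the distance on $\mathbb R/\mathbb Z$. Let $\Gamma_N$ be the continuous centered Gaussian process on $\mathbb R/\mathbb Z$, independent of $Z$, with covariance
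$$\mathcal K_N(\nu,\nu')=\sum_{k\ge2}k\,a_k(f)^2\Big(1-\frac{|\nu-\nu'|}\eta\Big)_+^k .$$
This is a covariance by Schur's product theorem, because the triangle function is the normalized autocorrelation of the indicator of an arc.

Let $Z'$ be an independent copy of $Z$, and put $Z_s=sZ+\sqrt{1-s^2}\,Z'$. For real Lipschitz functions $\Phi,\Psi$, the Gaussian covariance identity reads
$$\operatorname{Cov}(\Phi(Z),\Psi(Z))=2\int_0^1\mathbb E\operatorname{Re}\operatorname{tr}\big(\bar\partial\Phi(Z)\,\bar\partial\Psi(Z_s)^*\big)\,ds.\tag{5.1}$$
With $\Pi(\nu)=F(\nu)F(\nu)^*$, we have $\bar\partial Y_N(\nu)=h'(W(\nu))Z\Pi(\nu)$. We therefore put $X_1=Z\Pi(\nu)$, $X_2=Z_s\Pi(\nu')$, $W_i=X_iX_i^*$, and define the Stein kernel
$$\mathcal T_N(\nu,\nu')=2\int_0^1\operatorname{Re}\operatorname{tr}\big(h'(W_1)X_1X_2^*h'(W_2)\big)\,ds .$$

**Lemma 5.2.** *Uniformly in $\nu,\nu'$, $\mathcal T_N(\nu,\nu')=\mathcal K_N(\nu,\nu')+O_*(n^{-1/2})$.*

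**Lemma 5.3.** *If $f$ is not affine on $[\lambda_-,\lambda_+]$, then $\sigma_N$ has a positive limit and (1.3) holds with $\Gamma_N$ in place of $\Theta_N$.*

These lemmas are proved in Appendices A.3 and A.4.

Let $\Phi$ be a $\mathcal C^2$ function on $\mathbb R^{\mathcal V}$ with bounded derivatives. Apply (5.1) to $Y_N$ and Gaussian integration by parts to $\Gamma_N$. This gives
$$\frac d{d\theta}\mathbb E\Phi\big(\sqrt\theta\,Y_N+\sqrt{1-\theta}\,\Gamma_N\big)=\frac12\sum_{\nu,\nu'\in\mathcal V}\mathbb E\big[\partial_\nu\partial_{\nu'}\Phi\cdot(\mathcal T_N-\mathcal K_N)(\nu,\nu')\big].$$
By Lemma 5.2 and (R1),
$$|\mathbb E\Phi(Y_N)-\mathbb E\Phi(\Gamma_N)|\le\frac{(\log N)^C}{\sqrt n}\ \sup\sum_{\nu,\nu'}|\partial_\nu\partial_{\nu'}\Phi|.\tag{5.2}$$

### 5.3. Proof of Theorem 1.1

Part (i) is contained in Proposition 5.1.

For (ii), let $g$ be smooth and nonincreasing, equal to one on $(-\infty,0]$ and to zero on $[1,\infty)$. With $\beta=\log^3N$, $\delta=1/\log N$ and $u\in\mathbb R$, take
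$$\Phi(\mathbf v)=g\Big(\frac1\delta\Big[\frac1\beta\log\sum_{\nu\in\mathcal V}\big(e^{\beta v_\nu}+e^{-\beta v_\nu}\big)-u\Big]\Big).$$
For large $N$,
$$\mathbf 1_{\{\|\mathbf v\|_\infty\le u-\delta\}}\le\Phi(\mathbf v)\le\mathbf 1_{\{\|\mathbf v\|_\infty\le u+\delta\}},\qquad\sum_{\nu,\nu'}|\partial_\nu\partial_{\nu'}\Phi|\le C(\delta^{-2}+\beta\delta^{-1}).$$
So (5.2) gives, uniformly in $u$,
$$\mathbb P\big(\max_{\mathcal V}|\Gamma_N|\le u-2\delta\big)-o(1)\le\mathbb P\big(\max_{\mathcal V}|Y_N|\le u\big)\le\mathbb P\big(\max_{\mathcal V}|\Gamma_N|\le u+2\delta\big)+o(1).$$

Since $\mathbb E(\Gamma_N(\nu)-\Gamma_N(\nu'))^2\le CN|\nu-\nu'|$, Dudley's bound gives $\sup|\Gamma_N|-\max_{\mathcal V}|\Gamma_N|=O_P(1/N)$. This error, the shift $2\delta$ and the errors in Proposition 5.1 are all $o_P(1/L_N)$. The Gumbel law is continuous, so (ii) follows from Lemma 5.3.

For (iii), the law of $Y_N(\nu)$ does not depend on $\nu$. By (5.2), $Y_N(0)/\sigma_N$ converges in law to $\mathcal N(0,1)$. This gives the first claim.

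The matrices $F(k\eta)$, $0\le k<K$, have orthogonal ranges, so the variables $Y_N(k\eta)$ are i.i.d. and centered. By the Poincaré inequality, each of their moments is bounded in $N$. Hence $\operatorname{Var}(Y_N(0)^2)/\sigma_N^4\to2$. By (5.1) and Lemma 5.2, $\mathbb EY_N(0)^2=\sigma_N^2+O_*(n^{-1/2})$.

If $\alpha>1/2$, then $\sqrt K\,\varepsilon_N\le\sqrt\eta+\sqrt N/n$ is bounded by a negative power of $N$. Lyapunov's theorem therefore gives both limits for $Y_N$, and Proposition 5.1 transfers them to $\Theta_N$ and $\hat\Theta_N$. ∎

### 5.4. Proof of Theorem 1.2

By Proposition 4.2, the last statistic in Theorem 1.2 equals $\Theta_N(\nu)+O(M\eta^4)$, uniformly in $\nu$. Since $v_N=O(1/B)$ when $\alpha\le2/3$, Theorem 1.1(i) gives (1.4). If $\alpha<4/5$, then $M\eta^4=o(1/L_N)$, and Theorem 1.1(ii) gives the Gumbel limit.

For optimality, take $f(\lambda)=(\lambda-1)^2$ and $s_m(\nu)=|1-\frac12e^{-2i\pi\nu}|^{-2}$ for every $m$.

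If $\alpha\le4/5$, the bound (1.4) is of order $1/B$. The variable $M\psi_N(f,0)$ is a deterministic shift of $\Theta_N(0)$, which has a nondegenerate normal limit. So no power of $N$ can be gained.

If $\alpha>4/5$, note that $s_m'(0)=0$ and $s_m''(0)\ne0$. Hence $r_N(0)=0$, and (4.3) gives $d_2\asymp\eta^4$. By (4.2), $|\psi_N(f,0)-c\,d_2|\prec\eta^5+1/B$, so $\psi_N(f,0)$ is of exact order $\eta^4$. ∎

## Appendix A

### A.1. Proof of Lemma 2.1

We use the following comparison. Suppose that vectors $\mathbf a\ge0$, $\mathbf p>0$ and $\mathbf v$ satisfy, entrywise,
$$\mathbf a\mathbf p-S\mathbf p\ge\delta>0,\qquad\mathbf a|\mathbf v|-S|\mathbf v|\le\beta .$$
Then $|\mathbf v|\le(\beta/\delta)\mathbf p$. To see this, evaluate both inequalities at an index where $|v_i|/p_i$ is maximal.

Put $y=\operatorname{Im}x$. The imaginary part of (2.4) is $|q|^{-2}\operatorname{Im}q-S\operatorname{Im}q=y$. The comparison with $\mathbf a=|q|^{-2}$ and $\mathbf p=\operatorname{Im}q\le1/y$ gives
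$$\|\mathbf v\|_\infty\le y^{-2}\|(\operatorname{diag}(q^{-2})-S)\mathbf v\|_\infty\quad\text{for all }\mathbf v.$$
Since $A$ is symmetric, $\|A\|\le\|A\|_\infty$. This proves (a).

Part (b) is trivial if $\|\mathbf d\|_\infty>y/2$. Otherwise $|\tilde q|^{-2}\operatorname{Im}\tilde q\ge y/2+S\operatorname{Im}\tilde q$. Put $\mathbf a=|q\tilde q|^{-1}$ and $\mathbf p=(\operatorname{Im}q\,\operatorname{Im}\tilde q)^{1/2}$. Cauchy–Schwarz gives $\mathbf a\mathbf p\ge y/\sqrt2+S\mathbf p$. The vector $\mathbf v=\tilde q-q$ satisfies $\mathbf v/(q\tilde q)=S\mathbf v+\mathbf d$, so the comparison applies with $\beta=\|\mathbf d\|_\infty$. ∎

### A.2. Proof of Lemma 4.4

Let $\Delta_m$ be row $m$ of $\Delta$. For any deterministic $\mathbf v\in\mathbb C^n$, put
$$\mathbf v'=\mathbf v-\Big(\sum_bV_{mb}v_b\Big)\mathbf 1,\qquad P=\sum_b|G_{mb}|^2v'_b .$$
Then $\|\mathbf v'\|\le C\|\mathbf v\|$ and $\Delta_m\mathbf v=P/(1+e_m)$. Lemma 3.2 gives $|\mathbb EP|\le C(nN)^{-1}\sum_b|v'_b|$. We also have $|\Delta_m\mathbf v|\le2\|\mathbf v\|$ deterministically. So (R2) and (R4) yield
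$$\Delta_m\mathbf v=O_*(\|\mathbf v\|/n).\tag{A.1}$$

Now let $\mathbf v$ be the $b$-th basis vector, so that $\sum_{b'}|v'_{b'}|\le C$. We have
$$\Delta_{mb}=P-Pe_m+\Delta_{mb}e_m^2,\qquad\operatorname{Cov}(P,e_m)=\operatorname{Tr}\big(\operatorname{diag}(\mathbf v')R_m^2\big)=O(n^{-2}).$$
Moreover $\Delta_{mb}=|G_{mb}|^2-V_{mb}+O_*(n^{-3/2})$, and $|G_{mb}|^2$ is exponential with mean $(1+O(\eta))/n$. Therefore
$$\mathbb E\Delta_{mb}=O_*(n^{-2}),\qquad\mathbb E\Delta_{mb}^2=n^{-2}\big(1+O_*(\varepsilon_N)\big).\tag{A.2}$$

All claims in (a) and (b), except the one on $\|\Delta\|$, follow from (A.1), (A.2), (R1) and (R5).

For $\|\Delta\|$ we use the matrix moment inequality of [3, Appendix A]. For independent positive semidefinite $n\times n$ matrices $P_m$ and $p\ge1$, it gives
$$\Big\|\,\big\|\textstyle\sum_mP_m\big\|\,\Big\|_{L^p}\le C\Big(\big\|\textstyle\sum_m\mathbb EP_m\big\|+(p+\log n)\,\big\|\max_m\|P_m\|\big\|_{L^p}\Big).$$
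Take $P_m=\Delta_m^T\Delta_m$. By (A.1), $\|\mathbb EP_m\|=O_*(n^{-2})$ and $\|P_m\|=O_*(n^{-1})$. Thus $\|\Delta\|^2=O_*(n^{-1})$.

For (c), (A.2) allows us to replace $\Delta_m$ by $\Delta_m^\circ=\Delta_m-\mathbb E\Delta_m$ at a cost $O_*(n^{-1/2})$. Then
$$\Big\|\sum_m\Delta_m^\circ\Big\|^2=\sum_m\|\Delta_m^\circ\|^2+2\sum_m\Big\langle\Delta_m^\circ,\sum_{l<m}\Delta_l^\circ\Big\rangle .$$
The first sum is $c+O_*(\varepsilon_N)$, by (A.2) and (R5). The second is a martingale. Since $\|\sum_{l<m}\Delta_l^\circ\|=O_*(1)$, applying (A.1) conditionally shows that its increments are $O_*(1/n)$. By (R5) it is $O_*(n^{-1/2})$. ∎

### A.3. Proof of Lemma 5.2

Put $\Pi_1=\Pi(\nu)$, $\Pi_2=\Pi(\nu')$ and $\rho=\operatorname{tr}\Pi_1\Pi_2\in[0,1]$. For $z_1,z_2\notin\mathbb R$, let $Q_i=(W_i-z_i)^{-1}$, and let $t_i,w_i,\zeta_i$ be the values of $t,w,\zeta$ at $z_i$. Define
$$I_1=\operatorname{tr}Q_1X_1X_2^*Q_2,\qquad I_2=\operatorname{tr}Q_1Q_2,\qquad I_3=\operatorname{tr}Q_2X_2X_1^*,\qquad I_4=\operatorname{tr}\Pi_1X_2^*Q_2X_2 .$$
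These variables and the $\operatorname{tr}Q_i$ are $O_*(1)$. Their gradients are $1/n$ times sums of matrices of rank at most $M$ and norm $O_*(1)$. By (R3), each differs from its mean by $O_*(1/n)$. We write $\simeq$ for equality up to $O_*(1/n)$, so that $\operatorname{tr}Q_i\simeq ct_i$.

Suppose that the antiholomorphic differential of a matrix function $\Psi$ with respect to $Z$ is $\sum P\,dZ^*P'$. Gaussian integration by parts then gives
$$\mathbb E\operatorname{tr}Z\Psi=\sum\mathbb E[\operatorname{tr}P\operatorname{tr}P'].$$
The antiholomorphic differentials of $Q_1$, $Q_2$ and $X_2^*$ are $-Q_1X_1\,dZ^*Q_1$, $-sQ_2X_2\,dZ^*Q_2$ and $s\Pi_2\,dZ^*$.

We apply this rule to $\Psi=\Pi_1X_2^*Q_2Q_1$ and to $\Psi=X_1^*Q_2Q_1$. We also apply it, with the roles of $Z$ and $Z_s$ exchanged, to $\Psi=\Pi_2X_1^*Q_2$. Since $\operatorname{tr}Q_1W_1Q_2=\operatorname{tr}Q_2+z_1I_2$, we obtain
$$\begin{aligned}(1+ct_1)\,I_1&\simeq s(\rho-I_4)\,I_2,\\(1+ct_1)(ct_2+z_1I_2)&\simeq(1-sI_3)\,I_2,\\(1+ct_2)\,I_3&\simeq s\rho\,ct_2 .\end{aligned}$$
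By unitary invariance, $\mathbb EX_2^*Q_2X_2$ is a multiple of $\Pi_2$. Hence $I_4\simeq\rho\,c(1+z_2t_2)=-\rho\,cw_2$.

By (2.2), the third relation gives $I_3\simeq-s\rho\,cw_2$. The second then gives $(1-s^2\rho\,\zeta_1\zeta_2)I_2\simeq ct_1t_2$. Since $|1-s^2\rho\,\zeta_1\zeta_2|^{-1}\le C(z_1)$, the first relation yields
$$I_1\simeq\frac{s\rho\,\zeta_1\zeta_2}{1-s^2\rho\,\zeta_1\zeta_2}=\sum_{k\ge1}s^{2k-1}\rho^k\zeta_1^k\zeta_2^k .$$

Apply the Helffer–Sjöstrand formula to $h'$ in both variables. By (2.3), each $\zeta_i^k$ becomes $-k\,a_k(h)$. Integrating over $s$ gives
$$\mathcal T_N(\nu,\nu')=\sum_{k\ge2}k\,a_k(f)^2\rho^k+O_*(1/n).$$

It remains to evaluate $\rho$. If $N(\nu-\nu')$ is an integer, counting common Fourier frequencies gives $\rho=(1-|\nu-\nu'|/\eta)_+$. In general, choose $\nu''$ such that $N(\nu''-\nu')$ is an integer and $|\nu-\nu''|\le1/(2N)$. The usual bound on the Dirichlet kernel gives
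$$\|\Pi(\nu)-\Pi(\nu'')\|_F^2=2\|(I-\Pi(\nu''))F(\nu)\|_F^2\le C\sum_{k\ge1}\frac{\min(k,n)}{k^2}\le C\log n .$$
So $\rho=(1-|\nu-\nu'|/\eta)_++O(\sqrt{\log n/n})$. Since $\sum_kk^2a_k(f)^2\le C$, the lemma follows. ∎

### A.4. Proof of Lemma 5.3

The coefficients $a_k(f)$ converge as $N\to\infty$, and they decay faster than any power of $k$, uniformly in $N$. Since $f$ is not affine, $\sigma_N$ has a positive limit, and $\kappa_N\to\kappa\in[2,\infty)$.

Put $T=1/\eta$. The process $G_N(t)=\Gamma_N(\eta t)/\sigma_N$ lives on a circle of length $T$. Its correlation is
$$\varrho_N(t)=\sum_kp_{k,N}(1-|t|)_+^k,$$
where the weights $p_{k,N}$ are nonnegative, sum to one, and satisfy $\sum_kk|p_{k,N}-p_k|\to0$ for limiting weights $p_k$.

Let $G_\infty$ be the stationary Gaussian process on $\mathbb R$ with the limiting correlation $\varrho$. Then $\varrho(t)=1-\kappa|t|+o(t)$ at zero, and $\varrho(t)<1$ for $t\ne0$. Under these conditions, Pickands' theorem [12, Theorem 12.2.9] states that for every fixed $H>0$,
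$$\mathbb P\big(\sup_{[0,H]}G_\infty>u\big)\sim H\kappa\,u\,\varphi(u)\qquad(u\to\infty),\tag{A.3}$$
where $\varphi$ is the standard normal density.

Fix $\delta\in(0,1/2)$. We have $|\varrho_N(t)-\varrho(t)|\le o(1)|t|$. The function $\varrho$ is strictly decreasing on $[0,1]$, has slope $-\kappa$ at $0^+$, and vanishes beyond $1$. Hence, for large $N$,
$$\varrho((1+\delta)t)\le\varrho_N(t)\le\varrho((1-\delta)t)\quad\text{for all }t\ge0 .$$
By Slepian's inequality, and because $\delta$ is arbitrary, (A.3) holds for $G_N$ along any sequence $u=u_N\to\infty$.

The increments of $G_N$ have variance at most $2$. By the Borell–TIS inequality, the probability that $G_N$ both exceeds $u$ and falls below $-u$ on $[0,H]$ is at most $\exp(-(2u-C_H)^2/4)=o(u\varphi(u))$.

Let $u$ be the threshold in (1.3). It satisfies $2T\kappa\,u\varphi(u)\to e^{-x}$. Therefore
$$T\;\mathbb P\big(\sup_{[0,H]}|G_N|>u\big)\to He^{-x}.$$

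For an integer $H$, place $\lfloor T/(H+1)\rfloor$ arcs of length $H$ on the circle, at mutual distances at least one. The restrictions of $G_N$ to these arcs are independent. So the probability that $|G_N|\le u$ on all of them tends to $\exp(-e^{-x}H/(H+1))$.

The rest of the circle is covered by at most $T/(H+1)+H+1$ arcs of length one. The probability of an exceedance there is at most $e^{-x}/(H+1)+o(1)$. Letting $H\to\infty$ completes the proof. ∎
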